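\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.41cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\M}{\mathsf M}
\newcommand{\bM}{\partial\mathsf M}
\newcommand{\E}{\mathsf E}
\newcommand{\oS}{\mathsf S}
\newcommand{\oB}{\mathsf B}
\newcommand{\n}{\mathtt n}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
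\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large\bf A SHORT PROOF OF WELL-POSEDNESS FOR\\[2mm]
FRIEDRICHS SYSTEMS ON GLOBALLY HYPERBOLIC\\[3mm]
MANIFOLDS WITH TIMELIKE BOUNDARY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ginoux and Murro proved that the Cauchy problem for a symmetric hyperbolic system
of constant characteristic, with admissible boundary conditions, is well posed in
$C^\infty$ on every globally hyperbolic manifold with timelike boundary. We give a
short, self-contained proof. The solution is built locally as a limit of solutions of
two-point boundary problems for ordinary differential equations, so that no regularity
theory for weak solutions is needed. The existence of strong solutions of Friedrichs
systems follows as a corollary. We also correct the accompanying uniqueness statement.
\end{abstract}

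\tableofcontents

\section{Introduction}

Linear fields on a curved spacetime are studied through their Cauchy problem. For
symmetric hyperbolic systems on globally hyperbolic manifolds without boundary, this
problem is well understood \cite{Baer}. To confine a field one needs a timelike
boundary and a condition on it, and the natural local conditions go back to Friedrichs
\cite{Friedrichs} and Lax and Phillips \cite{LP}. Regular solutions were obtained by
Rauch and Massey \cite{RM} for noncharacteristic boundaries. Characteristic boundaries
of constant multiplicity are harder, and were treated in \cite{Rauch,Gues,OSY,Secchi}.
On globally hyperbolic manifolds with timelike boundary, well-posedness is due to
Gro{\ss}e and Murro \cite{GrM} for the Dirac operator and to Ginoux and Murro \cite{GM}
for general systems. Results of this kind underlie the construction of Hadamard states
in \cite{DGM,CS}.

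The proof in \cite{GM} produces a weak solution by duality. It then quotes \cite{Rauch}
to see that this solution is strong, and \cite{Secchi} to see that it is smooth. Most
of the work lies in these two results. We give a complete proof that uses neither of
them, nor any other existence or regularity theorem for hyperbolic equations.

\begin{theorem}[Smooth solutions]\label{thm:smooth}
Let $\M$ be a globally hyperbolic manifold with timelike boundary, $\oS$ a symmetric
hyperbolic system of constant characteristic, and $(\oB_+,\oB_-)$ an admissible
boundary condition. Let $\Sigma_0$ be any smooth spacelike Cauchy hypersurface. If
$f\in\Gamma(\E)$ and $h\in\Gamma(\E|_{\Sigma_0})$ satisfy the compatibility conditions
\eqref{eq:comp}, then there is a unique $\Psi\in\Gamma(\E)$ with
\begin{equation}\label{eq:cauchy}
\oS\Psi=f,\qquad \Psi|_{\Sigma_0}=h,\qquad \Psi|_{\bM\cap J^\pm(\Sigma_0)}\in\oB_\pm .
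\end{equation}
The map $(f,h)\mapsto\Psi$ is continuous in the $C^\infty$ topologies.
\end{theorem}

This contains \cite[Theorem 1.2]{GM}, where the data have compact support. The other
main result of \cite{GM} concerns strong solutions (Definition~\ref{def:strong}). We
deduce it from the smooth theory, in the following form.

\begin{theorem}[Strong solutions]\label{thm:strong}
Let $t$ be a Cauchy temporal function on $\M$, let $T>0$, and put $\Sigma_s=t^{-1}(s)$
and $\M_T=t^{-1}((0,T))$. Let $\oS$ be a Friedrichs system of constant characteristic
and let $\oB_+$ be future admissible. For all $f\in\Gamma_c(\E|_{\M_T})$ and
$h\in\Gamma_c(\E|_{\Sigma_0})$ there is a strong solution in $\M_T$. Moreover:
\begin{itemize}
\item[\rm(i)] if $\oS$ is hyperbolic, exactly one strong solution attains $h$;
\item[\rm(ii)] if $\oS$ is positive and $\sigma(dt)>0$ on $\Sigma_0$, at least one
strong solution attains $h$;
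\item[\rm(iii)] if $\oS$ is positive, $\sigma(dt)>0$ on $\Sigma_T$ and $\Sigma_T$ is
compact, at most one strong solution attains $h$.
\end{itemize}
\end{theorem}

The existence assertion is that of \cite[Theorem 1.1]{GM}. The uniqueness clause there
assumes only $\sigma(dt)>0$ on $\Sigma_T$, and is false as printed, because the
definition of a strong solution does not involve $h$. Items (i)--(iii) replace it.
Section~\ref{sec:examples} shows that the added hypotheses cannot be dropped.

The proof of Theorem~\ref{thm:smooth} rests on three observations.
\begin{enumerate}
\item Replace a boundary coordinate $x'$ by $x=x'e^{-\kappa t}$ with $\kappa$ large. The
coefficient $A$ of $\partial_x$ then decreases in $x$, and it equals an invertible
matrix times $\diag(I,xI)$. So the hypersurfaces $x=\eps$ are noncharacteristic, the
same boundary condition is dissipative on them, and we never have to commute the
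equation with $x\partial_x$.
\item Truncate the Fourier series in all the other variables, \emph{time included}.
What remains is an ordinary differential equation in $x$. The rank condition in the
definition of admissibility provides exactly as many boundary conditions as unknowns.
One estimate then gives both the solvability of this problem and convergence in $C^j$.
\item The backward flow of the energy current maps a truncated causal past into itself,
so it cannot increase its volume. This is the energy inequality, and it needs no
regularity of light cones.
\end{enumerate}

Several ingredients are borrowed. Approximation by noncharacteristic problems is used
in \cite{Rauch,Schochet,Secchi}. Counting one normal derivative as two tangential ones
goes back to Chen \cite{Chen}. Tangential Fourier analysis as a route to an equation in
the normal variable is the starting point of Kreiss \cite{Kreiss}, and the truncation
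is Galerkin's method. Flow lines of a current are familiar from Bohmian mechanics
\cite{TT}. The auxiliary time variable in Section~\ref{sec:strong} follows Chernoff
\cite{Chernoff}. What we contribute is the combination of the first two observations,
which to our knowledge is new. We do not recover the sharp results of \cite{OSY,Secchi}
for data of finite regularity.

Section~\ref{sec:prelim} fixes the setting. The energy inequality is proved in
Section~\ref{sec:energy}, local solvability in Section~\ref{sec:local}, and
Theorem~\ref{thm:smooth} in Section~\ref{sec:global}. Sections~\ref{sec:strong}
and~\ref{sec:examples} concern only Theorem~\ref{thm:strong}.

\subsection*{Notation and convention}
\begin{itemize}
\item[-] $\M$ has dimension $n+1$ and signature $(-,+,\dots,+)$. The outward unit
conormal of $\bM$ is $\n^\flat$. A timelike covector is future-directed if it is positive
on future-directed causal vectors.
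\item[-] $\E\to\M$ is a vector bundle of rank $N$ over $\KK\in\{\RR,\mathbb C\}$ with a
nondegenerate Hermitian metric $\ip\cdot\cdot$. Sections in $\Gamma(\E)$ are smooth up
to the boundary, and $\Gamma_c$ indicates compact support.
\item[-] $\sigma$ is the principal symbol of $\oS$, so that
$\oS(\varphi u)=\varphi\oS u+\sigma(d\varphi)u$, and $\oS^\dagger$ is the formal adjoint.
\item[-] A section is \emph{flat} along a set if all its derivatives vanish there.
\end{itemize}

\section{Geometric preliminaries}\label{sec:prelim}

Let $\M$ be a connected, oriented and time-oriented Lorentzian manifold with timelike
boundary. It is \emph{globally hyperbolic} if it has no closed causal curves and all sets
$J^+(p)\cap J^-(q)$ are compact. We use three facts from
\cite[Theorem 1.1, Sections 2.2--2.3]{AFS}, where causal curves are locally Lipschitz.
\begin{itemize}
\item[(C1)] There is a future-directed timelike vector field tangent to $\bM$. There is
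also a Cauchy temporal function, that is, a smooth surjection $t\colon\M\to\RR$ with
future-directed timelike differential whose level sets are Cauchy hypersurfaces.
\item[(C2)] The relation $\ll$ is open, and $p\le q\ll r$ implies $p\ll r$.
\item[(C3)] Causal curves that start in a compact set and have unit speed for a complete
Riemannian metric subconverge, locally uniformly, to a causal curve. The limit is
inextendible if the lengths tend to infinity.
\end{itemize}

Fix any Cauchy temporal function $t$, and rescale the field in (C1) to a field
$\partial_t$ with $dt(\partial_t)=1$. Its flow identifies $\M$ with $\RR\times\Sigma$.
A spacelike Cauchy hypersurface $\Sigma_0$ is then the graph of a smooth function $\phi$
on $\Sigma$. We put $\tau=t-\phi$. Since $d\tau$ is timelike along $\Sigma_0$, we have
$J^\pm(\Sigma_0)=\{\pm\tau\ge0\}$. The next lemma is standard, cf.\ \cite[Chapter 14]{ONeill}.

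\begin{lemma}\label{lem:compact}
If $K$ is compact, so is $J^\mp(K)\cap J^\pm(\Sigma_0)$. In particular $J^\pm(K)$ is closed.
\end{lemma}
\begin{proof}
Join $K$ to a sequence of points of $J^-(K)\cap J^+(\Sigma_0)$ by past-directed causal
curves. By (C3), either the points subconverge in this set, or there is a
past-inextendible causal curve $\gamma\colon[0,\infty)\to\{\tau\ge0\}$. In the second
case (C2) gives points $r_0\gg r_1\gg\cdots$ with $r_i\gg\gamma(i)$ and
$\operatorname{dist}(r_i,\gamma(i))\to0$. They lie on a past-inextendible timelike curve
in $\{\tau>0\}$, which is impossible as $\Sigma_0$ is Cauchy. The other sign is symmetric.
\end{proof}

\subsection{Friedrichs systems of constant characteristic}

\begin{definition}
A first-order operator $\oS$ on $\E$ is \emph{symmetric} if every $\sigma(\xi)$ is
Hermitian. It is a \emph{Friedrichs system} if it is in addition
\begin{itemize}
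\item[(H)] \emph{hyperbolic}: $\ip{\sigma(\xi)\cdot}\cdot$ is positive definite for all
future-directed timelike $\xi$; or
\item[(P)] \emph{positive}: $\ip\cdot\cdot$ is positive definite, and the endomorphism
$\oS+\oS^\dagger$ is bounded below by a positive continuous function of $t$.
\end{itemize}
It has \emph{constant characteristic} if $r=\dim\ker\sigma(\n^\flat)$ is constant on $\bM$.
\end{definition}

In the hyperbolic case we replace $\oS$, $f$ and $\ip\cdot\cdot$ by
$\sigma(dt)^{-1}\oS$, $\sigma(dt)^{-1}f$ and $\ip{\sigma(dt)\cdot}\cdot$. This changes
neither the solutions nor the forms $\ip{\sigma(\xi)\cdot}\cdot$. So the metric is always
positive definite, and \emph{we may assume $\sigma(dt)=I$ when $\oS$ is hyperbolic}.

The \emph{current} of a section $u$ is the vector field $\mathcal J$ defined by
$\xi(\mathcal J)=\ip{\sigma(\xi)u}u$. By the product rule,
\begin{equation}\label{eq:div}
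\dv\mathcal J=2\re\ip{\oS u}u-\ip{(\oS+\oS^\dagger)u}u .
\end{equation}

\subsection{Admissible boundary conditions}

\begin{definition}
Let $\mathfrak q(w)=\ip{\sigma(\n^\flat)w}w$. A smooth subbundle
$\oB_+\subset\E|_{\bM}$ is \emph{future admissible} if $\mathfrak q\ge0$ on $\oB_+$ and
its rank is the number of nonnegative eigenvalues of $\sigma(\n^\flat)$. Reversing both
signs defines a \emph{past admissible} subbundle $\oB_-$. The pair $(\oB_+,\oB_-)$ is
then called \emph{admissible}.
\end{definition}

A fibre of $\oB_+$ has the largest dimension that a $\mathfrak q$-nonnegative subspace
can have. Hence it contains $\ker\sigma(\n^\flat)$. It follows that the rank of
$\oB^\dagger=(\sigma(\n^\flat)\oB_+)^\perp$ is the number of nonpositive eigenvalues.
Also $\mathfrak q\le0$ on $\oB^\dagger$, since a vector of $\oB^\dagger$ with
$\mathfrak q>0$ could be adjoined to $\oB_+$. Thus $\oB^\dagger$ is past admissible.

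\subsection{The forward and the backward Cauchy problem}

Let $\oS$ be hyperbolic. Reversing the time orientation and the sign of $\oS$ exchanges
future and past admissibility. So each forward statement below has a backward version.

Fix a connection on $\E$. Since $\sigma(d\tau)$ is invertible near $\Sigma_0$, the
equations $\oS\Psi=f$ and $\Psi|_{\Sigma_0}=h$ determine recursively the values $h_k$
of $\nabla_t^k\Psi$ on $\Sigma_0$. Write $\oB_\pm=\ker\mathsf G_\pm$ with smooth bundle
maps $\mathsf G_\pm$. The \emph{compatibility conditions} are
\begin{equation}\label{eq:comp}
\sum_{i=0}^k\binom ki(\nabla_t^i\mathsf G_\pm)\,h_{k-i}=0
\quad\text{on }\partial\Sigma_0,\qquad k\ge0 .
\end{equation}
By Borel's lemma there is $v\in\Gamma(\E)$ with $\nabla_t^kv|_{\Sigma_0}=h_k$ for all $k$.
Then $\oS v-f$ is flat along $\Sigma_0$, and \eqref{eq:comp} says exactly that
$\mathsf G_\pm v|_{\bM}$ is flat along $\partial\Sigma_0$.

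\section{Energy inequality}\label{sec:energy}

In Sections~\ref{sec:energy}--\ref{sec:global}, $\oS$ is hyperbolic and of constant
characteristic, with $\sigma(dt)=I$.

\begin{theorem}[Energy inequality]\label{thm:energy}
Let $K$ be compact and $D=J^-(K)\cap J^+(\Sigma_0)$. There is a constant $C$ such that
\[
\int_D|u|^2\le C\int_D|\oS u|^2+C\int_{D\cap\Sigma_0}|u|^2
\]
for every $C^1$ section $u$ that is defined near $D$ in $J^+(\Sigma_0)$ and has boundary
values in $\oB_+$.
\end{theorem}
\begin{proof}
By \eqref{eq:div} and $dt(\mathcal J)=|u|^2$, there is $\lambda$, independent of $u$, with
\[
\dv(e^{-\lambda t}\mathcal J)\le e^{-\lambda t}(|\oS u|^2-|u|^2)\quad\text{on }D.
\]
Take a smooth nondecreasing $\chi$ that is $0$ near $(-\infty,0]$ and $1$ on $[1,\infty)$.
For $\eta>0$ put $X=\chi(\tau/\eta)e^{-\lambda t}\mathcal J$, and extend it to a $C^1$
field across $\bM$.

The backward flow $\Phi_{-s}$ of $X$, $s\ge0$, maps $D$ into itself. Indeed,
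$\n^\flat(X)\ge0$ on $\bM$. In a boundary coordinate $x\ge0$ this gives
$dx(-X)\ge-C|x|$, so by Gronwall's inequality backward trajectories stay in $\M$.
By (H), a nonconstant one is a past-directed causal curve, so it stays in $J^-(K)$. It
cannot reach $\Sigma_0$, near which $X=0$.

Hence $\vol(\Phi_{-s}D)\le\vol(D)$. Differentiating at $s=0$ by Liouville's formula,
\[
0\le\int_D\dv X\le\int_D\chi(\tau/\eta)e^{-\lambda t}(|\oS u|^2-|u|^2)
+C\int_D\eta^{-1}\chi'(\tau/\eta)|u|^2 .
\]
Let $\eta\to0$. The projection along $\partial_t$ maps $D$ into $D\cap\Sigma_0$, so the
upper limit of the last term is at most $C\int_{D\cap\Sigma_0}|u|^2$.
\end{proof}

\begin{corollary}[Uniqueness and finite speed of propagation]\label{cor:unique}
Let $p\in J^+(\Sigma_0)$, and let $u$ be as above with $K=\{p\}$. If $\oS u=0$ on $D$ and
$u=0$ on $D\cap\Sigma_0$, then $u(p)=0$.
\end{corollary}
\begin{proof}
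Either $p\in\Sigma_0$, or $p$ lies in the closure of the open set
$I^-(p)\cap\{\tau>0\}\subset D$, on which $u=0$.
\end{proof}

\section{Local solvability}\label{sec:local}

\subsection{A periodic model}

Let $\TT^n=(\RR/2\pi\mathbb Z)^n$. On $[0,\ell]\times\TT^n$, with coordinates $(x,y)$,
consider
\[
L=A\partial_x+Q,\qquad Q=\sum_iA_i\partial_{y_i}+A_* .
\]
The coefficients are smooth $N\times N$ matrices, and $A$ and the $A_i$ are Hermitian.
Let $B,B'$ be subspaces of $\KK^N$. We make three assumptions.
\begin{itemize}
\item[(a)] $A=GW$, where $W=\diag(I_{N-r},xI_r)$, the matrix $G$ is smooth, and
$|G_0^{-1}G-I|\le\frac12$ in operator norm for some constant invertible matrix $G_0$.
\item[(b)] $A(x,y)\le A(0,y)$.
\item[(c)] $A(0,y)\le0$ on $B$, $\;A(\ell,y)\ge0$ on $B'$, and $\dim B+\dim B'=N$.
\end{itemize}

\begin{theorem}\label{thm:model}
Let $j\ge1$. For all sufficiently large $\lambda$ and all smooth $f$, the equation
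$(L+\lambda)u=f$ has a solution $u\in C^j([0,\ell]\times\TT^n)$ with $u(0,y)\in B$ and
$u(\ell,y)\in B'$.
\end{theorem}
\begin{proof}
Let $\V$ be the space of $\KK^N$-valued trigonometric polynomials in $y$ of degree at
most $\nu$. Let $P$ be the orthogonal projection of $L^2(\TT^n)$ onto $\V$. It commutes
with derivatives and with matrices independent of $y$. For $0<\eps\le\ell/2$ we look for
a smooth $u\colon[\eps,\ell]\to\V$ with
\begin{equation}\label{eq:ode}
P(L+\lambda)u=Pf,\qquad u(\eps,y)\in B,\qquad u(\ell,y)\in B' .
\end{equation}

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\TT^n)$, taken at
fixed $x$. Let $\lambda\ge1$. Give the monomial
$Z=\lambda^i\partial_y^\alpha\partial_x^k$ the \emph{weight} $i+|\alpha|+2k$, and put
\[
|u|_m^2=\sum_{Z\text{ of weight }m}\|Zu\|^2 .
\]
This is a function of $x$, and $|u|_{m-1}\le\lambda|u|_{m-1}\le|u|_m$. Below, constants
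$C$ depend only on $m$, $\ell$, $G_0$ and the coefficients, and not on
$\lambda,\nu,\eps,u,f$. For a smooth matrix $H$ and $Z$ of weight $m$, the Leibniz rule
gives $|Hv|_m\le C|v|_m$ and $\|[Z,H]v\|\le C|v|_{m-1}$.

\medskip\noindent\emph{Step 1: the normal derivative.}
For $v\in\V$, assumption (a) gives
\[
\|G_0^{-1}PGv-v\|=\|P(G_0^{-1}G-I)v\|\le\tfrac12\|v\|,
\]
so $\|v\|\le C\|PGv\|$. Thus $PA=PGW$ is invertible on $\V$ for $x>0$, and the equation
in \eqref{eq:ode} is a regular linear ordinary differential equation in $\V$.

For $\V$-valued $v$, apply the last inequality to each $Zv$. We get
$|v|_m\le C|PGv|_m+C|v|_{m-1}$, and hence $|v|_m\le C|PGv|_m$ by induction on $m$. If $u$
solves \eqref{eq:ode}, then $PG(W\partial_xu)=P(f-Qu-\lambda u)$. Therefore, at each $x$,
\begin{equation}\label{eq:normal}
|W\partial_xu|_{m-1}\le C(|u|_m+|f|_m),\qquad m\ge1 .
\end{equation}

\medskip\noindent\emph{Step 2: the estimate.}
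Fix an \emph{even} $m\ge2$. We claim that, for $\lambda$ larger than a constant $C$,
every solution of \eqref{eq:ode} satisfies
\begin{equation}\label{eq:main}
\int_\eps^\ell|u|_m^2\,dx\le\sup_{[0,\ell]}|f|_m^2 .
\end{equation}
Let $Z=\lambda^i\partial_y^\alpha\partial_x^k$ have weight $m$, and put $w=Zu$. The matrix
$W'=\diag(0,I_r)$ is constant, so
\[
[Z,L]u=[Z,G]W\partial_xu+kGW'w+[Z,Q]u .
\]
By \eqref{eq:normal}, this has norm at most $C(|u|_m+|f|_m)$. Pair the equation
$P(L+\lambda)w=P(Zf-[Z,L]u)$ with $w\in\V$, take real parts and integrate by parts. This
gives
\begin{equation}\label{eq:w}
2\lambda\int_\eps^\ell\|w\|^2dx\le(Aw,w)\big|_{x=\eps}-(Aw,w)\big|_{x=\ell}
+C\int_\eps^\ell(|u|_m^2+|f|_m^2)\,dx .
\end{equation}

If $k=0$, then $w$ satisfies the same boundary conditions as $u$. By (b) and (c), both
boundary terms in \eqref{eq:w} are then nonpositive.

If $k\ge1$, both are at most $C\|Ww\|^2$. At $x=\ell$ this holds because $W(\ell)$ is a
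fixed invertible matrix. At $x=\eps$ it follows from (b), because $A(0,y)$ is Hermitian
and annihilates the last $r$ basis vectors. Write $Z=Y\partial_x$ with $Y$ of weight
$m-2$. Then $Ww=Y(W\partial_xu)-(k-1)W'Yu$. Using \eqref{eq:normal} with $m-1$ in place
of $m$, we get
\[
\|Ww\|\le C(|u|_{m-1}+|f|_m).
\]

It remains to bound $|u|_{m-1}$ at the endpoints. Since $m-1$ is odd, each monomial of
that weight has the form $\vartheta Y$, where $\vartheta$ is $\lambda$ or some
$\partial_{y_i}$, and $Y$ has weight $m-2$. Integrating by parts in $y$,
\[
\Big|\frac d{dx}\|\vartheta Yu\|^2\Big|=2\,|\re(\vartheta^2Yu,\partial_xYu)|\le2|u|_m^2 .
\]
As $\ell-\eps\ge\ell/2$, it follows that $\sup_x|u|_{m-1}^2\le C\int_\eps^\ell|u|_m^2dx$.
Summing \eqref{eq:w} over $Z$ now gives
\[
2\lambda\int_\eps^\ell|u|_m^2dx\le C\int_\eps^\ell|u|_m^2dx+C\sup|f|_m^2,
\]
and \eqref{eq:main} follows.

\medskip\noindent\emph{Step 3: existence.}
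Write $\dim\V=Nd$. The solutions of the ordinary differential equation form an affine
space of dimension $Nd$. By (c), the boundary conditions amount to
\[
(N-\dim B)\,d+(N-\dim B')\,d=Nd
\]
linear equations. By \eqref{eq:main}, the homogeneous problem has only the zero solution.
So \eqref{eq:ode} has a unique solution.

Choose $m$ with $m/2>j+1+(n+1)/2$ and fix $\lambda$ as in Step 2. Let $u_\nu$ be the
solution with $\eps=\ell/\nu$, $\nu\ge2$. By \eqref{eq:main}, the $u_\nu$ are bounded in
$H^{m/2}([\eps,\ell]\times\TT^n)$. By Sobolev's inequality they are bounded in $C^{j+1}$,
uniformly in $\nu$. A subsequence therefore converges in $C^j$ on compact subsets of
$\{x>0\}$. The derivatives of the limit $u$ up to order $j$ are Lipschitz, so $u$ is $C^j$
up to $x=0$. Testing \eqref{eq:ode} against a fixed trigonometric polynomial shows that
$(L+\lambda)u=f$. Clearly $u(\ell,y)\in B'$. Finally,
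$\operatorname{dist}(u_\nu(x,y),B)$ is at most a fixed multiple of $x$, so $u(0,y)\in B$.
\end{proof}

\subsection{Reduction to the model}

\begin{proposition}\label{prop:local}
Every $p\in\M$ has an open neighbourhood $U_p$ with the following property. Let $j\ge1$
and $s\in\RR$, and let $f\in\Gamma(\E)$ vanish for $t\le s$. Then $\oS u=f$ has a $C^j$
solution on $U_p$ that vanishes for $t\le s$ and has boundary values in $\oB_+$.
\end{proposition}
\begin{proof}
We may assume $t(p)=0$. Suppose first that $p\in\bM$. Take coordinates $(x',y)$ centred
at $p$, with $y=(t,y_1,\dots,y_{n-1})$ and $\M=\{x'\ge0\}$. Along $\bM$ we have the smooth
subbundles $\ker\sigma(\n^\flat)\subset\oB_+$. Choose an orthonormal frame near $p$ in
which $\ker\sigma(\n^\flat)$ is spanned by the last $r$ vectors and $\oB_+$ is a constant
subspace $B$.

Pass to the coordinates $(x,y)$ with $x=x'e^{-\kappa t}$. The coefficient of $\partial_t$
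in $\oS$ is $I$, and the coefficient of $\partial_x$ is
\[
A=\sigma(dx)=e^{-\kappa t}\sigma(dx')-\kappa xI,\qquad\text{with}\qquad
\partial_xA=\partial_{x'}\sigma(dx')-\kappa I .
\]
Fix $\kappa$ so large that $\partial_xA<0$ near $p$. This gives (b).

At $x=0$, the matrix $A$ is a negative multiple of $\sigma(\n^\flat)$, so its last $r$
columns vanish. Dividing these columns by $x$, we obtain $A=GW$ with $G$ smooth. We have
\[
A(p)=\begin{pmatrix}a&0\\0&0\end{pmatrix},\qquad
G(p)=\begin{pmatrix}a&*\\0&b\end{pmatrix}.
\]
Here $a$ is invertible, and $b<0$ because it is a diagonal block of $\partial_xA(p)$.
So (a) holds near $p$ with $G_0=G(p)$.

Let $B'$ be the sum of the positive eigenspaces of $A(p)$. Then $A>0$ on $B'$ near $p$.
Admissibility says that $A(0,y)\le0$ on $B$ and $\dim B+\dim B'=N$. Thus (a)--(c) hold
on a small box $[0,\ell]\times\{|y|\le2\rho\}$, with $2\rho<\pi$.

If $p\notin\bM$, make the same substitution in a chart with $x'(p)=1$. For large $\kappa$,
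both $A$ and $\partial_xA$ are negative definite near $p$. Translate $x$ so that $p$ is
the centre of a small box. Then (a)--(c) hold with $r=0$, $B=\KK^N$ and $B'=0$.

In both cases, take a cutoff $\zeta(y)\in[0,1]$ that equals $1$ for $|y|\le\rho$ and
vanishes for $|y|\ge2\rho$. Define $L$ by evaluating the coefficients of $\oS$ at
$(x,\zeta(y)y)$ and replacing $\partial_t$ by $\zeta\partial_t$. The new coefficients
extend periodically from $[-\pi,\pi]^n$ and still satisfy (a)--(c), and $L=\oS$ for
$|y|<\rho$. For large $\lambda$, Theorem~\ref{thm:model} gives a $C^j$ solution of
\[
(L+\lambda)v=\zeta e^{-\lambda t}f,\qquad v(0,y)\in B,\qquad v(\ell,y)\in B'.
\]
Pair this equation with $v$ and integrate over $R=\{-\pi<t<\min(s,\pi)\}$, where the
right-hand side vanishes. The boundary terms at $x=0$ and $x=\ell$ are nonnegative by (c).
The term at the top of $R$ is $\int\zeta|v|^2\ge0$, and the term at $t=-\pi$ vanishes
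because $\zeta=0$ there. Hence $(2\lambda-C)\int_R|v|^2\le0$, with $C$ depending only
on $L$. For large $\lambda$ this gives $v=0$ on $R$. So $u=e^{\lambda t}v$ is the required
solution on the interior $U_p$, relative to $\M$, of $[0,\ell]\times\{|y|<\rho\}$.
\end{proof}

\section{Global well-posedness}\label{sec:global}

The local solutions depend a priori on $j$ and on the chart. Uniqueness removes both
dependences at once.

\begin{proposition}[Retarded solutions]\label{prop:ret}
Let $f\in\Gamma(\E)$ be supported in $J^+(\Sigma_0)$. Then there is $u\in\Gamma(\E)$ with
$\oS u=f$, $u|_{\bM}\in\oB_+$ and $\supp u\subset J^+(\supp f)$.
\end{proposition}
\begin{proof}
By a partition of unity, $f$ is a locally finite sum of sections $f_i$ with compact
support in $\supp f$. By Lemma~\ref{lem:compact}, the family $J^+(\supp f_i)$ is locally
finite too. So we may assume that $f$ has compact support. Put $K=J^+(\supp f)$.

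Fix $T$. Causal curves parametrised by $t$ have locally bounded coordinate speed. We can
therefore cover the compact set $K\cap\{t\le T\}$ by finitely many open sets $V_p$, and
find $\delta\in(0,1]$, such that
\[
J^-(q)\cap\{t\ge t(q)-\delta\}\subset U_p\qquad\text{for all }q\in V_p .
\]
Let $s\le T-1$ and let $f'\in\Gamma(\E)$ be supported in $K\cap\{t\ge s\}$. Let $u_{p,j}$
be the $C^j$ solutions with source $f'$ given by Proposition~\ref{prop:local}. Suppose
$t(q)<s+\delta$. Corollary~\ref{cor:unique}, for the Cauchy hypersurface $t^{-1}(s)$,
shows that the values $u_{p,j}(q)$ with $q\in V_p$ all coincide, and that they vanish if
$q\notin K$. Together with the zero section on $\M\setminus K$, the $u_{p,j}$ thus define
a \emph{smooth} solution $u'$ of $\oS u'=f'$ on $\{t<s+\delta\}$. It has boundary values
in $\oB_+$ and support in $K\cap\{t\ge s\}$.

Let $\chi(t)$ be a cutoff equal to $1$ for $t\le s+\delta/2$ and to $0$ for
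$t\ge s+3\delta/4$. Then $f'-\oS(\chi u')$ is smooth and supported in
$K\cap\{t\ge s+\delta/2\}$. Start with $f'=f$ and repeat this step on the remainder,
increasing $T$ by $1$ whenever $s>T-1$. Since $\delta$ depends only on $T$, the times $s$
tend to infinity. The sum of the sections $\chi u'$ is locally finite and is the required
solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Uniqueness follows from Corollary~\ref{cor:unique} and its backward version.

For existence, let $v$ be the section introduced after \eqref{eq:comp}. Since
$\mathsf G_\pm$ has constant rank, the component of $v|_{\bM}$ orthogonal to $\oB_\pm$ is
flat along $\partial\Sigma_0$. Extend this component to a section $e_\pm\in\Gamma(\E)$
that is flat along $\Sigma_0$. To do so, extend it constantly in the normal variable, in
boundary charts having $\tau$ as a coordinate, and patch with a partition of unity. Then
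$v_\pm=v-e_\pm$ has boundary values in $\oB_\pm$, and $f-\oS v_\pm$ is flat along $\Sigma_0$.

Hence the section $f_\pm$ that equals $f-\oS v_\pm$ on $J^\pm(\Sigma_0)$ and $0$ elsewhere
is smooth. Proposition~\ref{prop:ret} and its backward version give smooth solutions of
$\oS u_\pm=f_\pm$ with boundary values in $\oB_\pm$. They are supported in
$J^\pm(\Sigma_0)$, and so are flat along $\Sigma_0$. Put $\Psi=v_\pm+u_\pm$ on
$J^\pm(\Sigma_0)$. Both halves agree with $v$ to infinite order on $\Sigma_0$, so $\Psi$
is smooth and solves \eqref{eq:cauchy}.

Finally, the smooth sections satisfying the boundary conditions in \eqref{eq:cauchy} form
a Fr\'echet space, and so do the pairs $(f,h)$ satisfying \eqref{eq:comp}. The map
$\Psi\mapsto(\oS\Psi,\Psi|_{\Sigma_0})$ sends the first space continuously into the
second, and we have shown that it is bijective. Its inverse is continuous by the open
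mapping theorem.
\end{proof}

\section{Strong solutions}\label{sec:strong}

From now on $\oS$ is any Friedrichs system of constant characteristic,
$\Sigma_s=t^{-1}(s)$, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$ over spacetime
regions.

\begin{definition}\label{def:strong}
As in \cite{GM}, $\Psi\in L^2(\M_T)$ is a \emph{strong solution} if there are
$\Psi_k\in\Gamma(\E|_{\M_T})$ with boundary values in $\oB_+$ such that $\Psi_k\to\Psi$
and $\oS\Psi_k\to f$ in $L^2(\M_T)$. We say that $\Psi$ \emph{attains} $h$ if the $\Psi_k$
can be chosen smooth up to $\Sigma_0$, with $\Psi_k|_{\Sigma_0}\to h$ in $L^2(\Sigma_0)$.
\end{definition}

Put $[u,v]_s=\int_{\Sigma_s}\ip{\sigma(dt)u}v$, where $\Sigma_s$ carries the measure
$\vol/dt$. On a strip $\{a\le t\le b\}$, Green's formula reads
\begin{equation}\label{eq:green}
(\oS u,v)-(u,\oS^\dagger v)=[u,v]_b-[u,v]_a+\int_{\bM}\ip{\sigma(\n^\flat)u}v ,
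\end{equation}
provided $\supp u\cap\supp v$ is compact.

\begin{lemma}[Weak solutions are strong]\label{lem:ws}
Let $O\subset\M$ be open. Suppose that $\Psi,F\in L^2(O)$ satisfy
\begin{equation}\label{eq:weak}
(\Psi,\oS^\dagger\Phi)=(F,\Phi)\quad\text{for all }\Phi\in\Gamma_c(\E|_O)
\text{ with boundary values in }\oB^\dagger .
\end{equation}
Then there are $\Psi_k\in\Gamma(\E|_O)$ with boundary values in $\oB_+$ such that
$\Psi_k\to\Psi$ and $\oS\Psi_k\to F$ in $L^2(O)$. If moreover $O=\{t<T\}$, $\Psi=F=0$ for
$t<0$, and $\sigma(dt)>0$ on $\Sigma_0$, we can also achieve $\Psi_k|_{\Sigma_0}\to0$
in $L^2$.
\end{lemma}
\begin{proof}
For $\varphi\in C_c^\infty(O)$, the pair $(\varphi\Psi,\varphi F+\sigma(d\varphi)\Psi)$
again satisfies \eqref{eq:weak}. As in \cite{MS}, take a locally finite partition of unity
and approximate the $i$-th piece to within $2^{-i}/k$. This reduces the lemma to the case
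where $\Psi$ and $F$ have compact support, provided the $\Psi_k$ can be supported in any
given neighbourhood of that support. In this case \eqref{eq:weak} holds for all
$\Phi\in\Gamma(\E)$ with boundary values in $\oB^\dagger$.

Choose a complete Riemannian metric $g_0$ on $\M$, and a smooth function $\mu>0$ with
$|\sigma(\xi)|\le\mu|\xi|_{g_0}$. The manifold $(\RR\times\M,-ds^2+g_0)$ is globally
hyperbolic with timelike boundary. On it, the operators
\[
\tilde\oS=\mu\partial_s+\oS\qquad\text{and}\qquad
-\tilde\oS^\dagger=\mu\partial_s-\oS^\dagger
\]
are symmetric hyperbolic and of constant characteristic; here adjoints refer to the
measure $ds\,\vol$. For both, $\oB_+$ is future admissible and $\oB^\dagger$ is past
admissible.

Take a real $\eta\in C_c^\infty((0,1))$ with $\int\eta^2=1$, and put
$H=\mu\eta'(s)\Psi+\eta(s)F$. Let $H_k\to H$ in $L^2$, where the $H_k$ are smooth and
supported in a fixed compact subset of $\{s>0\}$. Let $u_k$ be the retarded solution of
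$\tilde\oS u_k=H_k$. By Theorem~\ref{thm:energy}, $u_k$ converges in $L^2_{\rm loc}$.

The limit is $\eta\Psi$. To see this, let $\Theta$ be smooth with compact support, and let
$\Phi$ be the advanced solution of $\tilde\oS^\dagger\Phi=\Theta$ with boundary values in
$\oB^\dagger$. By Green's formula and \eqref{eq:weak},
\[
(u_k,\Theta)=(H_k,\Phi)\longrightarrow(H,\Phi)=(\eta\Psi,\Theta).
\]
Now put $\Psi_k=\int\eta u_k\,ds$. These sections are smooth and have boundary values in
$\oB_+$. In $L^2_{\rm loc}$ we have $\Psi_k\to\Psi$ and
\[
\oS\Psi_k=\int(\eta H_k+\mu\eta'u_k)\,ds\longrightarrow F+2\mu\Psi\int\eta\eta'\,ds=F .
\]
It remains to multiply $\Psi_k$ by a cutoff equal to $1$ near the supports of $\Psi$ and $F$.

For the last assertion, \eqref{eq:green} on $\{t\le0\}$ gives
\[
[\Psi_k,\Psi_k]_0\le\int_{\{t<0\}}\big(2|\oS\Psi_k||\Psi_k|+C|\Psi_k|^2\big)
\longrightarrow0 .\qedhere
\]
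\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $\oS$ be hyperbolic. Approximate $h$ in $L^2$ by smooth sections $h^{(k)}$ that are
supported in $\supp h$ and vanish near $\partial\Sigma_0$. Since $f$ vanishes near
$\Sigma_0$, the data $(f,h^{(k)})$ satisfy \eqref{eq:comp}. Theorem~\ref{thm:smooth}, with
$\oB_-=\oB^\dagger$, gives smooth solutions $\Psi_k$. By Corollary~\ref{cor:unique} and
Lemma~\ref{lem:compact}, their restrictions to $\{0\le t\le T\}$ are supported in a fixed
compact set. By Theorem~\ref{thm:energy} they converge in $L^2(\M_T)$, and the limit is a
strong solution attaining $h$. If two strong solutions attain $h$, apply
Theorem~\ref{thm:energy} to the difference of their approximating sequences, with an
arbitrary compact $K\subset\M_T$. This proves (i).

Let $\oS$ be positive, so that $\oS+\oS^\dagger\ge c>0$ on $\M_T$. Let $\mathcal D$ be the
space of smooth sections with compact support in $\{0\le t<T\}$ and boundary values in
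$\oB^\dagger$. By \eqref{eq:green},
\begin{equation}\label{eq:adj}
c\|\Phi\|^2+[\Phi,\Phi]_0\le2\|\oS^\dagger\Phi\|\,\|\Phi\|,\qquad\Phi\in\mathcal D .
\end{equation}
On those $\Phi$ that vanish near $\Sigma_0$, the functional
$\oS^\dagger\Phi\mapsto(f,\Phi)$ is therefore well defined and bounded. Riesz's theorem
gives $\Psi$ satisfying \eqref{eq:weak} with $O=\M_T$ and $F=f$. By Lemma~\ref{lem:ws},
$\Psi$ is a strong solution.

In case (ii), \eqref{eq:adj} bounds both $\|\Phi\|$ and $[\Phi,\Phi]_0^{1/2}$ by
$C\|\oS^\dagger\Phi\|$. So there is a unique $\Psi_h$ in the closure of
$\oS^\dagger\mathcal D$ with
\[
(\Psi_h,\oS^\dagger\Phi)=(f,\Phi)+[h,\Phi]_0,\qquad\Phi\in\mathcal D,
\]
and $\|\Psi_h-\Psi_{h'}\|^2\le C[h-h',h-h']_0$. We claim that $\Psi_h$ is a strong solution
attaining $h$. By a diagonal argument we may assume that $h$ vanishes near
$\partial\Sigma_0$. Extend $h$ to $v\in\Gamma_c(\E)$ vanishing near $\bM$. By
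\eqref{eq:green}, the sections $\Psi_h-v$ and $f-\oS v$ on $\M_T$, extended by zero to
$t\le0$, satisfy \eqref{eq:weak} on $\{t<T\}$. Adding $v$ to the sections given by
Lemma~\ref{lem:ws} proves the claim.

In case (iii), compactness gives $\sigma(dt)>0$ on $\Sigma_b$ for all $b<T$ close to $T$.
For smooth $u$ with boundary values in $\oB_+$, formula \eqref{eq:green} on
$\{0\le t\le b\}$ then yields $c\|u\|^2\le2\|\oS u\|\,\|u\|+[u,u]_0$. Apply this to the
difference of two approximating sequences, and let $b\to T$.
\end{proof}

\section{Examples}\label{sec:examples}

The following examples explain the form of Theorem~\ref{thm:strong}. In each of them the
metric is $-dt^2+dx^2$ and $f=0$.

\begin{example}[Uniqueness requires attaining $h$]
On $\RR\times[0,1]$ take $\oS=\partial_t$ and $\oB_+=\E|_{\bM}$. Every constant is a strong
solution.
\end{example}

\begin{example}[Compactness in (iii)]
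On $\RR\times[0,\infty)$ take $\oS=\partial_t-(1+x^2)\partial_x-x+1$. Then
$\oS+\oS^\dagger=2$ and $\sigma(dt)=1$, and $\oB_+=\E|_{\bM}$ is future admissible. Let
$\varphi$ be smooth, zero on $(-\infty,\pi/2]$ and positive elsewhere. The function
\[
\Psi=e^{-t}(1+x^2)^{-1/2}\varphi(t+\arctan x)
\]
is a nonzero smooth solution in $L^2(\M_T)$ that vanishes on $\Sigma_0$.
\end{example}

\begin{example}[Positivity on $\Sigma_0$ in (ii)]
On $\RR\times[0,1]$ take
\[
\oS=\begin{pmatrix}0&1\\1&0\end{pmatrix}\partial_t
+\begin{pmatrix}1&0\\0&-1\end{pmatrix}\partial_x+1,
\]
and let $\oB_+$ be the positive eigenspace of $\sigma(\n^\flat)$. This system is positive
and elliptic. Let $h$ be supported in $(0,\frac12)$, and let $\Psi$ be a strong solution
attaining $h$. Extended by zero to $t<0$, it solves $\oS\Psi=\delta(t)\,\sigma(dt)h$ on
$(-\infty,T)\times(0,1)$. By ellipticity, $\Psi$ is analytic on the connected complement
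of $\{0\}\times\supp h$. Hence $\Psi=0$, which forces $h=0$.
\end{example}

\end{document}
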